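# A short proof of the classification of almost Robinson intrinsic torsions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino, Leistner and Taghavi-Chabert decomposed the module of intrinsic torsions of an almost Robinson structure and determined all its submodules. We give a short proof of both results in every even dimension at least six. Their fourteen nonlinear transformation laws are replaced by two linear substitutions applied to a few tensors. The proof also corrects some misprints in the classification.

## 1. Introduction

An almost Robinson structure on a Lorentzian manifold of dimension $2m+2$ is a totally null complex distribution of rank $m+1$. Nurowski and Trautman [7] introduced these structures as Lorentzian analogues of almost Hermitian structures. If $Q$ is the structure group, the intrinsic torsion takes values in the real $Q$-module
$$\mathbb G=V^*\otimes(\mathfrak g/\mathfrak q),\qquad \mathfrak g=\mathfrak{so}(V).$$
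The analogue of the Gray–Hervella classification [6] is the list of submodules of $\mathbb G$. This list is harder to find, because $Q$ is not reductive and some composition factors are repeated.

**Known results.** Fino, Leistner and Taghavi-Chabert solved the problem for $m\ge2$ in the two main theorems of [3], Theorems 3.15 and 3.18. The first decomposes the graded module of $\mathbb G$ into irreducibles. The second lists submodules whose intersections give all submodules, and records the inclusions among them.

Their proof defines fourteen components using a 1-form and a 3-form. It computes how each component changes under a finite null rotation, with terms up to cubic in the parameter, and treats dimension six separately. Some of these computations were verified by computer algebra, and the final deduction is referred to [4]. I know of no other proof. Related work on null $G$-structures includes [2, 8, 9].

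**What is new.** The classification is due to [3]. The contribution here is the proof, which has three ingredients.

1. We classify equations instead of their solutions. The equations form the complex tensor space $V_{\mathbb C}\otimes\Lambda^2W$, where $W$ is the null subspace.
2. The centre of $U(m)$ separates the two complex halves of an infinitesimal null rotation. Each half is a substitution of basis vectors.
3. All consequences of an irreducible system of equations can be found from any single equation in it.

No finite transformation law is needed, and no result of [3] or [4] is used. Section 5 translates our statement into the notation of [3] and lists the corrections.

The complex model of $\mathbb G$ is the torsion module of an almost null structure, studied by Taghavi-Chabert [10]. It is used in [3, §4.10], after the classification, to interpret some of the classes. Studying a non-reductive representation through the action of the nilradical on irreducibles of the reductive part is a standard idea; see for example [1].

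Besides complete reducibility and Schur's lemma, we use only the following case of Pieri's rule [5, Proposition 15.25].

> **(P)** Let $E=\mathbb C^m$ with $m\ge2$. Each of $E\otimes E$, $\bar E\otimes E$, $E\otimes\Lambda^2E$ and $\bar E\otimes\Lambda^2E$ is the sum of two non-isomorphic irreducible complex $U(m)$-modules, except that the last two are irreducible when $m=2$.

Modules are real unless we call them complex.

## 2. The space of equations

Let $(V,g)$ be Minkowski space of dimension $2m+2$, with $m\ge2$. Take a basis $k,\ell,e_a,\bar e_a$ $(1\le a\le m)$ of $V_{\mathbb C}$, with $k,\ell$ real, whose only nonzero inner products are $g(k,\ell)=g(e_a,\bar e_a)=1$. Put
$$E=\operatorname{span}_{\mathbb C}(e_1,\dots,e_m),\qquad W=\mathbb Ck\oplus E.$$
The stabiliser of $W$ in $SO^0(V)$ is
$$Q=Q_0\ltimes\exp\mathfrak n,\qquad Q_0=\mathbb R_{>0}\times U(m).$$
Here $U(m)$ acts on $E$ and $\bar E$, and the boost $t>0$ acts by $k\mapsto t^{-1}k$, $\ell\mapsto t\ell$. The algebra $\mathfrak n$ of null rotations is the real span of the operators $\xi X_p+\bar\xi\bar X_p$ with $\xi\in\mathbb C$, where
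$$X_p:\ \bar e_p\mapsto k,\ \ \ell\mapsto-e_p,\qquad\qquad \bar X_p:\ e_p\mapsto k,\ \ \ell\mapsto-\bar e_p, \tag{1}$$
and all other basis vectors go to zero. These operators act on tensors by the Leibniz rule.

(To see that $Q$ is no larger, note that its elements preserve $W\cap\bar W=\mathbb Ck$. After composition with a boost and a null rotation, such an element fixes $k$ and $\ell$. It is then a unitary map of $E=W\cap\ell^\perp$.)

Identify $X\in\mathfrak g$ with the 2-form $g(X\cdot,\cdot)$, and restrict this form to $W$. Since $W=W^\perp$, the restriction vanishes exactly when $XW\subset W$. Every complex 2-form on $W$ arises in this way, because the values of a real 2-form on the pairs $(k,e_a)$ and $(e_a,e_b)$, $a<b$, can be chosen freely. Thus $\mathfrak g/\mathfrak q\cong\Lambda^2W^*$, and
$$\mathbb G\cong\operatorname{Hom}_{\mathbb C}(D,\mathbb C),\qquad D=V_{\mathbb C}\otimes_{\mathbb C}\Lambda^2W.$$
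The pairing $(T,s)\mapsto\operatorname{Re}T(s)$ makes $D$ the real dual of $\mathbb G$. From now on $\perp$ denotes the annihilator for this pairing. We regard $s\in D$ as the equation $\operatorname{Re}T(s)=0$ on the torsion $T$.

Write $[x;u,v]=x\otimes(u\wedge v)$, and inside brackets abbreviate $e_a,\bar e_a$ to $a,\bar a$. A basis monomial has

- *degree* $d$: the number of $\ell$'s minus the number of $k$'s;
- *charge* $c$: the number of $e$'s minus the number of $\bar e$'s.

Both substitutions in (1) lower the degree by one. The operator $X_p$ raises the charge by one, and $\bar X_p$ lowers it by one.

Let $\sigma_{ab}$ and $\tau_{ab}$ be the symmetric and skew parts of $[a;k,b]$, and put
$$\gamma_a=[k;k,a],\qquad \zeta_{ab}=[k;a,b],\qquad \mu_{ab}=[\bar a;k,b],$$
$$\mu=\sum_a\mu_{aa},\qquad \eta_a=[\ell;k,a],\qquad \theta_a=\sum_b[\bar b;b,a].$$
Embed $\Lambda^3W$ in $D$ by $x\wedge u\wedge v=[x;u,v]+[u;v,x]+[v;x,u]$. Define $\operatorname{tr}:\bar E\otimes\Lambda^2E\to E$ by $\operatorname{tr}[\bar p;a,b]=\delta_{pa}e_b-\delta_{pb}e_a$. Then
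$$k\wedge e_a\wedge e_b=\zeta_{ab}-2\tau_{ab},\qquad \operatorname{tr}\theta_a=(m-1)e_a. \tag{2}$$

In the following table, spans are complex, $[z:w]\in\mathbb{CP}^1$, and $\lambda\in\mathbb C^*/\mathbb R^*=\mathbb{RP}^1$.

| $(d,c)$ | Name | Definition | $U(m)$-type | Real dimension |
|---|---|---|---|---|
| $(-2,1)$ | $\mathsf K$ | span of the $\gamma_a$ | $E$ | $2m$ |
| $(-1,0)$ | $\mathsf R_\lambda$ | $\mathbb R\lambda\mu$ | $\mathbb R$ | $1$ |
| $(-1,0)$ | $\mathsf H_\lambda$ | all $\lambda\sum h_{ab}\mu_{ab}$ with $h$ trace-free Hermitian | $\mathfrak{su}(m)$ | $m^2-1$ |
| $(-1,2)$ | $\mathsf S$ | span of the $\sigma_{ab}$ | $S^2E$ | $m(m+1)$ |
| $(-1,2)$ | $\mathsf L_{z:w}$ | span of the $z\tau_{ab}+w\zeta_{ab}$ | $\Lambda^2E$ | $m(m-1)$ |
| $(0,1)$ | $\mathsf P_{z:w}$ | span of the $z\eta_a+w\theta_a$ | $E$ | $2m$ |
| $(0,1)$ | $\mathsf F$ | $\ker\operatorname{tr}$ | $(\bar E\otimes\Lambda^2E)_\circ$ | $m(m+1)(m-2)$ |
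| $(0,3)$ | $\mathsf A$ | $\Lambda^3E$ | $\Lambda^3E$ | $m(m-1)(m-2)/3$ |
| $(0,3)$ | $\mathsf Y$ | $\ker(E\otimes\Lambda^2E\to\Lambda^3E)$ | Young shape $(2,1)$ | $2m(m^2-1)/3$ |
| $(1,2)$ | $\mathsf B$ | $\ell\otimes\Lambda^2E$ | $\Lambda^2E$ | $m(m-1)$ |

Note that $\mathsf A=\mathsf F=0$ when $m=2$. We also use the complex modules $\mathsf R=\mathsf R_1\oplus\mathsf R_i$ and $\mathsf H=\mathsf H_1\oplus\mathsf H_i$.

## 3. The classification

For $I\subset D$, let $\langle I\rangle$ be the $Q$-submodule generated by $I$, and put
$$Z(I)=\langle I\rangle^\perp\subset\mathbb G.$$
The summands of $\langle I\rangle$ are thus the defining equations of the torsion class $Z(I)$. Below, a term such as $z\mathsf S$ equals $\mathsf S$ if $z\ne0$ and is zero if $z=0$.

**Theorem.** *Let $m\ge2$.*

**(a)** *The irreducible $Q_0$-submodules of $D$ are exactly the nonzero spaces in the table, and*
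$$\begin{aligned}D={}&\mathsf K\oplus(\mathsf R_1\oplus\mathsf R_i\oplus\mathsf H_1\oplus\mathsf H_i\oplus\mathsf S\oplus\mathsf L_{1:0}\oplus\mathsf L_{0:1})\\&\oplus(\mathsf P_{1:0}\oplus\mathsf P_{0:1}\oplus\mathsf F\oplus\mathsf A\oplus\mathsf Y)\oplus\mathsf B.\end{aligned}\tag{3}$$
*Let $\mathbb G^d$ be the annihilator of the part of $D$ of degree less than $d$. Then*
$$0=\mathbb G^2\subset\mathbb G^1\subset\mathbb G^0\subset\mathbb G^{-1}\subset\mathbb G^{-2}=\mathbb G$$
*is a filtration by $Q$-submodules. The quotient $\mathbb G^d/\mathbb G^{d+1}$ is a direct sum of irreducible $Q$-modules, one for each nonzero summand of degree $d$ in (3). They have the types and dimensions in the table, and boosts act on them by $t^{-d}$.*

**(b)** *We have $\langle\mathsf K\rangle=\mathsf K$ and $\langle\mathsf L_{-2:1}\rangle=\mathsf L_{-2:1}$. Every other irreducible $I$ of degree $-1$ has $\langle I\rangle=I+\mathsf K$. The remaining cases are*
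$$\begin{aligned}
\langle\mathsf A\rangle&=\mathsf A+\mathsf L_{-2:1}\qquad(m>2),\\
\langle\mathsf Y\rangle&=\mathsf Y+\mathsf S+\mathsf L_{1:1}+\mathsf K,\\
\langle\mathsf F\rangle&=\mathsf F+\mathsf H+\mathsf L_{0:1}+\mathsf K\qquad(m>2),\\
\langle\mathsf P_{z:w}\rangle&=\mathsf P_{z:w}+z\mathsf S+\mathsf L_{-z:w}+(w-z)\mathsf H+(z+(m-1)w)\mathsf R+\mathsf K,\\
\langle\mathsf B\rangle&=\mathsf B+\mathsf A+\mathsf Y+\mathsf F+\mathsf P_{m-1:-1}+\mathsf S+\mathsf H+\mathsf L_{1:1}+\mathsf L_{m-1:1}+\mathsf K.
\end{aligned}$$

**(c)** *For each irreducible $I$, the class $Z(I)$ is the largest $Q$-submodule of $\mathbb G$ contained in $I^\perp$. Every $Q$-submodule of $\mathbb G$ is an intersection of these classes, with $\mathbb G$ as the empty intersection. Moreover, $Z(I)\subset Z(I')$ if and only if $I'\subset\langle I\rangle$.*

**(d)** *Let $I$ be irreducible, and let $J\subset\mathbb G$ be an irreducible $Q_0$-submodule that pairs nontrivially with $I$. Then $Z(I)$ is maximal among the $Q$-submodules not containing $J$. If $I$ is one of $\mathsf K,\mathsf S,\mathsf F,\mathsf A,\mathsf Y,\mathsf B$, then $Z(I)$ contains every such submodule.*

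## 4. Proof

### Step 1. The irreducibles

Sorting monomials by degree and charge splits $D$ into six blocks $D_{d,c}$:
$$\begin{aligned}
D_{-2,1}&=k\otimes(k\wedge E)&&=\mathsf K,\\
D_{-1,0}&=\bar E\otimes(k\wedge E)&&=\mathsf R\oplus\mathsf H,\\
D_{-1,2}&=E\otimes(k\wedge E)\ \oplus\ k\otimes\Lambda^2E&&=\mathsf S\oplus\mathsf L_{1:0}\oplus\mathsf L_{0:1},\\
D_{0,1}&=\ell\otimes(k\wedge E)\ \oplus\ \bar E\otimes\Lambda^2E&&=\mathsf P_{1:0}\oplus\mathsf P_{0:1}\oplus\mathsf F,\\
D_{0,3}&=E\otimes\Lambda^2E&&=\mathsf A\oplus\mathsf Y,\\
D_{1,2}&=\ell\otimes\Lambda^2E&&=\mathsf B.
\end{aligned}$$
By (P), the nonzero summands on the right are irreducible complex modules. Within a block, the only isomorphic pairs are the two $\mathsf L$'s and the two $\mathsf P$'s.

On $D_{d,c}$ the generator of the boosts acts by $d$, and the square of the generator of the centre of $U(m)$ acts by $-c^2$. These six pairs of real eigenvalues are distinct. So every $Q_0$-submodule is the sum of its intersections with the blocks. In particular, it is a sum of irreducibles.

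If $c>0$, the central element $e^{i\pi/(2c)}$ acts on $D_{d,c}$ as multiplication by $i$. Every submodule of such a block is therefore complex, and Schur's lemma gives exactly the irreducibles in the table.

For $c=0$, the modules $\mathsf R_1$ and $\mathsf H_1$ have the irreducible complexifications $\mathsf R$ and $\mathsf H$. So they are irreducible, and their only endomorphisms are real scalars. Schur's lemma now gives exactly the $\mathsf R_\lambda$ and the $\mathsf H_\lambda$.

Since $\mathfrak n$ lowers degree, each $\mathbb G^d$ is $Q$-invariant and $\mathfrak n$ acts trivially on $\mathbb G^d/\mathbb G^{d+1}$. As a $Q_0$-module, this quotient is dual to the degree-$d$ part of $D$. Real $U(m)$-modules are self-dual, so (a) follows.

### Step 2. One equation is enough

Let $I\subset D$ be an irreducible $Q_0$-submodule. Write $\mathfrak nI$ for the real span of all $Xs$ with $X\in\mathfrak n$ and $s\in I$. This is a $Q_0$-module, because $Q_0$ normalises $\mathfrak n$. Invariance under $\exp\mathfrak n$ is the same as invariance under $\mathfrak n$, so
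$$\langle I\rangle=I+\langle\mathfrak nI\rangle. \tag{4}$$

For $s\in I$ and $\xi\in\mathbb C$, the two terms of $\xi X_ps+\bar\xi\bar X_ps$ have different charges. By Step 1, each term lies in $\mathfrak nI$. Also, the $Q_0$-orbit of any nonzero $s\in I$ spans $I$. This gives the following rule.

> The module $\mathfrak nI$ is the *complex* span of the vectors $X_ps$ and $\bar X_ps$, for $s\in I$ and $1\le p\le m$. As a complex $Q_0$-module, it is generated by these vectors for any *one* nonzero $s\in I$.

A submodule contains the isotypic components of each of its vectors. Hence $\mathfrak nI$ can be read off from the components of $X_ps$ and $\bar X_ps$.

### Step 3. The substitutions

There is nothing in degree $-3$, so $\mathfrak n\mathsf K=0$.

**Trivectors.** On $W$ the only nonzero substitutions are $e_p\mapsto k$. By (2), $\mathsf L_{-2:1}=k\wedge\Lambda^2E$. Hence
$$\mathfrak n\mathsf L_{-2:1}=0,\qquad \mathfrak n\mathsf A=\mathsf L_{-2:1}\quad(m>2).$$

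**Degree $-1$.** Modulo $\mathsf L_{-2:1}$, an element of degree $-1$ has the form $s=\sum(\alpha_{ab}[\bar a;k,b]+\beta_{ab}[a;k,b])$. Then
$$X_ps=\sum_b\alpha_{pb}\gamma_b,\qquad \bar X_ps=\sum_b\beta_{pb}\gamma_b.$$
These all vanish only if $\alpha=\beta=0$. Since $\mathsf K$ is irreducible, $\mathfrak nI=\mathsf K$ for every irreducible $I\ne\mathsf L_{-2:1}$ of degree $-1$.

Four cases remain. In each we list all the images that can be nonzero.

**The module $\mathsf Y$.** For $s=[1;1,2]$,
$$\bar X_1s=[k;1,2]+[1;k,2]=(\tau_{12}+\zeta_{12})+\sigma_{12},\qquad \bar X_2s=-\sigma_{11}.$$
So $\mathfrak n\mathsf Y=\mathsf L_{1:1}+\mathsf S$.

**The module $\mathsf F$, for $m>2$.** For $s=[\bar3;1,2]$,
$$X_3s=\zeta_{12},\qquad \bar X_1s=\mu_{32},\qquad \bar X_2s=-\mu_{31}.$$
So $\mathfrak n\mathsf F=\mathsf L_{0:1}+\mathsf H$.

**The module $\mathsf P_{z:w}$.** For $s=z[\ell;k,1]+w\sum_b[\bar b;b,1]$,
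$$X_ps=-z\sigma_{p1}+(-z\tau_{p1}+w\zeta_{p1}),\qquad \bar X_ps=(w-z)\mu_{p1}-w\delta_{p1}\mu.$$
The last vector has $\mathsf H$-component $(w-z)(\mu_{p1}-\delta_{p1}\mu/m)$ and $\mathsf R$-component $-(z+(m-1)w)\delta_{p1}\mu/m$. So
$$\mathfrak n\mathsf P_{z:w}=z\mathsf S+\mathsf L_{-z:w}+(w-z)\mathsf H+(z+(m-1)w)\mathsf R.$$
The numbers $z$ and $w-z$ are not both zero. So this module contains $\mathsf S$ or $\mathsf H$, and therefore $\mathsf K\subset\langle\mathsf P_{z:w}\rangle$.

**The module $\mathsf B$.** For $s=[\ell;a,b]$,
$$X_ps=-[p;a,b],\qquad \bar X_ps=[\ell;k,\operatorname{tr}f]-f,\quad\text{where } f=[\bar p;a,b].$$
As $p,a,b$ vary, the first vectors span $\mathsf A\oplus\mathsf Y$, and the tensors $f$ span $\mathsf F\oplus\mathsf P_{0:1}$. The map $f\mapsto[\ell;k,\operatorname{tr}f]-f$ is $-1$ on $\mathsf F$, and by (2) it sends $\theta_a$ to $(m-1)\eta_a-\theta_a$. So
$$\mathfrak n\mathsf B=\mathsf A+\mathsf Y+\mathsf F+\mathsf P_{m-1:-1}.$$

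Substituting these results into (4), from the lowest degree upwards, gives (b). In the formula for $\langle\mathsf B\rangle$ with $m>2$, the two distinct modules $\mathsf L_{1:1}$ and $\mathsf L_{m-1:1}$ span every $\mathsf L_{z:w}$. They therefore absorb the $\mathsf L$-terms coming from $\mathsf A$ and $\mathsf F$.

### Step 4. Duality

Taking annihilators is an inclusion-reversing bijection between the $Q$-submodules of $D$ and those of $\mathbb G$. Since $\langle I\rangle$ is the smallest $Q$-submodule containing $I$, the first and last claims of (c) follow.

Let $M\subset\mathbb G$ be a $Q$-submodule. Write $M^\perp$ as a sum of irreducible $Q_0$-modules $I_j$. Then $M^\perp=\sum_j\langle I_j\rangle$, so $M=\bigcap_jZ(I_j)$. This proves (c).

For (d), let $I$ have degree $d$. Clearly $J\not\subset Z(I)$. Since $J\cong I^*$, it annihilates every degree other than $d$. If a $Q$-submodule $M$ strictly contains $Z(I)$, then $M^\perp$ is a proper submodule of $\langle I\rangle$, so $M^\perp\cap I=0$. The degree-$d$ part of $\langle I\rangle$ is $I$, so $M^\perp$ has no degree-$d$ part. Hence $J\subset M$, which proves maximality.

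Finally, each of the modules named in (d) has multiplicity one in $D$. For these, $J$ is the only irreducible $Q_0$-submodule of $\mathbb G$ that pairs nontrivially with $I$. A $Q$-submodule not containing $J$ therefore lies in $I^\perp$, and so in $Z(I)$. ∎

## 5. Comparison with the statement in [3]

This section only translates notation. Our $W$ is the space $\overline{\mathbb N}$ of [3]. Their tensor $\Gamma\in V^*\otimes\mathfrak g$ represents the torsion $T[x;u,v]=\Gamma_{abc}x^au^bv^c$. For $u,v\in E$, the definitions in [3, Appendix A] read
$$(\Gamma\cdot\kappa)(x,v)=T[x;k,v],\qquad(\Gamma\cdot\omega)(x,u,v)=2i\,T[x;u,v].$$
Their components are therefore as follows.

- Their $\gamma_a,\sigma_{ab},\tau_{ab},E_a$ are the values of $T$ on our $\gamma_a,\sigma_{ab},\tau_{ab},\eta_a$.
- Their $\zeta_{ab},G_a,G_{abc},G_{\bar abc},B_{ab}$ are the values of $2iT$ on our $\zeta_{ab},\theta_a,[a;b,c],[\bar a;b,c],[\ell;a,b]$.
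- The rest satisfy $T(\mu_{ba})=\sigma_{a\bar b}-\tau^\circ_{a\bar b}+\frac1{2m}(\epsilon-i\tau^\omega)\delta_{ab}$, where $\sigma_{a\bar b}$ is Hermitian and $\tau^\circ_{a\bar b}$ is skew-Hermitian.

Each projection $\Pi$ of [3] thus has kernel $I^\perp$, with $I$ as in the next table. The class that [3] attaches to $\Pi$, written there as a slashed $\mathbb G$ with the same labels, is $Z(I)$.

| Projection in [3] | $I$ |
|---|---|
| $\Pi_{-2}^{0,0}$ | $\mathsf K$ |
| $\Pi_{-1}^{0,0},\ \Pi_{-1}^{1,0},\ (\Pi_{-1}^{0\times1})_{[x:y]}$ | $\mathsf R_1,\ \mathsf R_i,\ \mathsf R_{x+iy}$ |
| $\Pi_{-1}^{2,0},\ \Pi_{-1}^{1,2},\ (\Pi_{-1}^{1\times2})_{[x:y]}$ | $\mathsf H_1,\ \mathsf H_i,\ \mathsf H_{x+iy}$ |
| $\Pi_{-1}^{2,1}$ | $\mathsf S$ |
| $\Pi_{-1}^{1,1},\ \Pi_{-1}^{3,0},\ (\Pi_{-1}^{1\times3})_{[z:w]}$ | $\mathsf L_{1:0},\ \mathsf L_{0:1},\ \mathsf L_{z:2iw}$ |
| $\Pi_0^{0,0},\ \Pi_0^{1,0},\ (\Pi_0^{0\times1})_{[z:w]}$ | $\mathsf P_{1:0},\ \mathsf P_{0:1},\ \mathsf P_{z:2iw}$ |
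| $\Pi_0^{1,1},\ \Pi_0^{1,2},\ \Pi_0^{1,3}$ | $\mathsf A,\ \mathsf Y,\ \mathsf F$ |
| $\Pi_1^{0,0}$ | $\mathsf B$ |

For example, $\mathsf L_{-2:1}$, $\mathsf L_{1:1}$ and $\mathsf P_{m-1:-1}$ give their special parameters $[-4i:1]$, $[2i:1]$ and $[2(m-1)i:-1]$. When $m=2$ we get $Z(\mathsf A)=Z(\mathsf F)=\mathbb G$, as in [3].

Part (a) now gives their Theorem 3.15. Parts (b)–(d) give their Theorem 3.18: the defining equations, maximality, completeness and all the inclusion diagrams. The statements printed in the arXiv version need the following corrections.

1. **The filtration.** It must be the filtration by total degree, which has the graded pieces they tabulate. The printed formula $\mathbb G^i=(V^*)^{i+1}\otimes(\mathfrak g/\mathfrak q)$ would give $\dim\mathbb G^{-2}/\mathbb G^{-1}=m(m+1)$ instead of $2m$.
2. **A sign.** The class of $(\Pi_0^{0\times1})_{[z:w]}$ requires the vanishing of $(\Pi_{-1}^{1\times3})_{[-z:w]}$, as their diagrams show. The displayed definition has $[z:w]$. By (b), that subspace is not invariant when $zw\neq0$.
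3. **Dimension six.** For $m=2$, the equation $\Pi_{-1}^{3,0}=0$ must be removed from the class of $\Pi_1^{0,0}$, again as their diagram shows. Keeping it gives the strictly smaller module $Z(\mathsf B)\cap Z(\mathsf L_{0:1})$.
4. **Labels.** The ranges of $i$ for $\Pi_{-1}^{1,i}$ and $\Pi_{-1}^{2,i}$ are interchanged, and $0\times2$ in the last diagram should be $1\times2$. In the diagram for general $[z:w]$, the arrow to the class of $\Pi_{-1}^{2,1}$ requires $z\ne0$.
5. **The word "largest".** For a repeated irreducible, "the largest submodule not containing" it must be understood as in (c), or as "maximal" as in (d). For example, $Z(\mathsf R_1)$ and $Z(\mathsf R_{1+i})$ are distinct, and both are maximal among the submodules not containing their line $\mathbb G_{-1}^{0,0}$.

**Remark.** By (b), the only classes that do not force the geodesic equations $\mathsf K$ are $Z(\mathsf A)$ and $Z(\mathsf L_{-2:1})$. Their equations lie in $\Lambda^3W$. Remark 4.12 of [3] leaves open whether these classes contain a structure with non-geodesic congruence. They do.

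On flat $\mathbb R^{3,1}\times\mathbb R^{2m-2}$, with coordinates $(t,x,y,z)$ on the first factor, take
$$k=\partial_t+\cos t\,\partial_x+\sin t\,\partial_y,\qquad e_1=\tfrac1{\sqrt2}(-\sin t\,\partial_x+\cos t\,\partial_y+i\partial_z).$$
Let $e_2,\dots,e_m$ be a constant unitary frame of the second factor. The torsion $T[\,\cdot\,;u,v]=g(\nabla u,v)$ vanishes whenever one of its three arguments is among $e_2,\dots,e_m$. So it vanishes on $\Lambda^3W$. But $T(\gamma_1)=g(\nabla_kk,e_1)=1/\sqrt2$, so $k$ is not geodesic.
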